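# Thickened Tori and Yamabe Spectra

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. The Negative Yamabe Problem
2. Geometry of Thickened Tori
3. Higher Dimensions and the Shape of the Spectrum

## 0. Introduction

A variational route to hyperbolic metrics on a closed connected three-manifold $M$ starts from the functional

$$
Y(g)=\frac{\int_M R_g\,dv_g}{\operatorname{Vol}(g)^{1/3}}, \tag{1}
$$

where $R_g$ is the scalar curvature. One minimizes $Y$ in each conformal class $C$, and then tries to maximize the minimum $\lambda(C)$. The first step always succeeds, by the work of Yamabe [13], Trudinger [11], Aubin [3] and Schoen [10]. If $\lambda(C)<0$, the minimizer can be scaled to have scalar curvature $-1$, and we write $Vol(C)$ for its volume. Reznikov [9] named the set of these numbers the *Yamabe spectrum* of $M$. His main result [9, Theorem 2] says that the spectrum is unbounded when $M$ is oriented and homologically atoroidal, with $\pi_2(M)=0$ and $H_1(M,\mathbb R)\ne0$. The proof passes through minimal surfaces, the Thurston norm and an $L^3$ norm on cohomology.

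The conclusion can also be drawn from the well-known fact that $Y$ is unbounded below, which comes from the constructions of metrics with negative total scalar curvature by Aubin [2] and Elíasson [5]. Aubin couples the deformation $g+d\varphi\otimes d\varphi$ with a conformal change and estimates the result in small balls. A shorter construction, due to Bérard-Bergery (see [4, Chapter 4]), warps an embedded product of a sphere and a disc, changes the metric conformally, and integrates by parts. Lohkamp's finer theorem [7] on lowering scalar curvature gives the same fact.

Here we give a proof whose only construction is an explicit family of metrics, with constant volume element and with $Y$ exactly a quadratic polynomial in the parameter. It yields Reznikov's theorem without any of its topological hypotheses.

**Theorem 1.** *For every closed connected three-manifold $M$, one has $\sup_C Vol(C)=\infty$.*

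The family stretches one circle of a torus and shrinks the other by the same factor, as in the geometry Sol. This deformation has close precedents. Wang [12] studies volume-preserving warpings of products. Otoba and Roos [8, Theorem 1.2] rescale the factors of a closed product manifold to obtain scalar curvature $-1$ and arbitrarily large volume. Aliouane, Rifford and Theillière [1, §3] reprove Lohkamp's theorem using two warping exponents whose leading oscillations are opposite, and our Lemma 2 is a special case of a curvature formula they use.

The simplification offered here is to take exactly opposite exponents, depending on one variable, on a thickened torus inside a coordinate ball. The second derivatives then cancel pointwise, and the construction needs no conformal correction, rapid oscillation, covering argument or error estimate.

Sections 1 and 2 contain the whole proof. Section 3 is a supplement, showing that the spectrum is a half-line in every dimension $n\ge3$.

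## 1. The Negative Yamabe Problem

The following classical theorem underlies the definition of $Vol(C)$. We use it only to know that this number is defined for the classes we construct. Existence is due to Trudinger [11] (see also [6]), and uniqueness is a consequence of the maximum principle.

**Theorem A.** *Let $(M,g)$ be a closed connected Riemannian manifold of dimension at least three with $\int_M R_g\,dv_g<0$. Then the conformal class $[g]$ contains exactly one metric of scalar curvature $-1$.*

The next lemma is the standard fact that this metric minimizes $Y$ in its class. We include the proof.

**Lemma 1.** *Let $g$ and $h$ be conformal metrics on a closed three-manifold, with $R_h=-1$. Then*

$$
\operatorname{Vol}(h)^{2/3}\ge -Y(g). \tag{2}
$$

*Proof.* Write $h=e^{2\varphi}g$. The transformation law for scalar curvature reads

$$
-e^{2\varphi}=R_g-4\Delta_g\varphi-2|d\varphi|_g^2. \tag{3}
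$$

Integrating and applying Hölder's inequality, we get

$$
-\int_M R_g\,dv_g\le\int_M e^{2\varphi}\,dv_g\le\Big(\int_M e^{3\varphi}\,dv_g\Big)^{2/3}\operatorname{Vol}(g)^{1/3}.
$$

The last integral is $\operatorname{Vol}(h)$. Q.E.D.

## 2. Geometry of Thickened Tori

Let $x,y$ be the coordinates on $T^2=\mathbb R^2/\mathbb Z^2$, and let $r$ vary in an interval.

**Lemma 2.** *For any smooth function $F(r)$, the metric*

$$
dr^2+e^{2F}dx^2+e^{-2F}dy^2
$$

*has volume element $dr\,dx\,dy$ and scalar curvature $-2(F')^2$.*

*Proof.* A metric $dr^2+a(r)^2dx^2+b(r)^2dy^2$ has volume element $ab\,dr\,dx\,dy$. The sectional curvatures of its three coordinate planes are $-a''/a$, $-b''/b$ and $-a'b'/(ab)$. For $a=e^F$ and $b=e^{-F}$, we have $ab=1$, and the three curvatures are

$$
-F''-(F')^2,\qquad F''-(F')^2,\qquad (F')^2.
$$

The scalar curvature is twice their sum. Q.E.D.

*Proof of Theorem 1.* A closed tubular neighbourhood of a torus of revolution in a coordinate ball gives an embedded copy $P$ of $[0,1]\times T^2$ in $M$. Using a partition of unity, choose a metric $g_0$ on $M$ equal to $dr^2+dx^2+dy^2$ on $P$, and put $V=\operatorname{Vol}(g_0)$. Fix a smooth function $f(r)$, compactly supported in $(0,1)$, with $\int_0^1(f')^2\,dr=1$. For $t\in\mathbb R$, set

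$$
g_t=
\begin{cases}
dr^2+e^{2tf}dx^2+e^{-2tf}dy^2&\text{on }P,\\
g_0&\text{on }M\setminus P.
\end{cases} \tag{4}
$$

This is a smooth metric, since $f$ vanishes near $\partial P$. By Lemma 2, it has the same volume element as $g_0$, and its scalar curvature on $P$ is $-2t^2(f')^2$. Therefore

$$
Y(g_t)=Y(g_0)-2V^{-1/3}t^2. \tag{5}
$$

For large $t$ this is negative, so $Vol([g_t])$ is defined by Theorem A. Lemma 1 now gives

$$
Vol([g_t])^{2/3}\ge 2V^{-1/3}t^2-Y(g_0),
$$

and the right side tends to infinity with $t$. Q.E.D.

**Remark.** The topology of $M$ plays no part because the deformation is confined to a ball. That ball can be prescribed, and $g_0$ can be taken to agree with any given metric outside it.

## 3. Higher Dimensions and the Shape of the Spectrum

In dimension $n\ge3$, replace the exponent $1/3$ in (1) by $(n-2)/n$, and define $\lambda(C)$, $Vol(C)$ and the spectrum as before. We use one more known fact: $\lambda([g])$ is continuous in $g$ for the $C^2$ topology [4, Proposition 4.31].

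**Theorem 2.** *The Yamabe spectrum of a closed connected manifold of dimension $n\ge3$ is a half-line: it is nonempty, and with any number it contains all larger ones.*

*Proof.* The coefficients $4$ and $2$ in (3) become $2(n-1)$ and $(n-1)(n-2)$. The proof of Lemma 1 then gives $\operatorname{Vol}(h)^{2/n}\ge-Y(g)$, with equality for $g=h$. Together with Theorem A, this shows that $Vol(C)$ is defined exactly when $\lambda(C)<0$, and that in this case

$$
\lambda(C)=-Vol(C)^{2/n}. \tag{6}
$$

Next, $[0,1]\times T^{n-1}$ embeds in $\mathbb R^n$. To pass from $n$ to $n+1$, move the image into an open half-space and revolve it about the bounding hyperplane. We may thus repeat (4), multiplying the metric on $P$ by a fixed flat $T^{n-3}$ of unit volume. This gives $\lambda([g_t])\le Y(g_t)\to-\infty$, so the spectrum is nonempty.

Finally, suppose that $Vol([g])$ is defined, and let $w>Vol([g])$. Choose $t$ with $\lambda([g_t])<-w^{2/n}$. By (6), $\lambda([g])>-w^{2/n}$. Hence $\lambda$ takes the value $-w^{2/n}$ somewhere on the segment of metrics joining $g$ to $g_t$. By (6) again, the corresponding class $C$ has $Vol(C)=w$. Q.E.D.
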